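\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Div}{div}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{On Static Black Holes with Scalar Hair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an asymptotically flat static black hole in $n+1$ dimensions ($n\ge 3$) cannot carry a minimally coupled real scalar field whose potential obeys the positive energy theorem. No symmetry is assumed, and the horizon, which is taken to be nondegenerate, may be disconnected. This establishes the asymptotically flat case of a conjecture of Hertog. In particular, the no-hair theorem for nonnegative potentials holds without spherical symmetry, which answers a question of Heusler.
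\end{abstract}

\maketitle

\footnotetext[0]{2020 {\sl Mathematics Subject Classification}. Primary 83C57, 53C21, 53C25.}

\section{The results}

A complete connected Riemannian manifold $(M^n,g_{ij})$, $n\ge 3$, with compact boundary, together with two functions $V$ and $\phi$, is called a {\it static black hole} with {\it scalar potential} $W\in C^\infty(\mathbb R)$ if $V>0$ in the interior, $V=0$ and $\nabla V\neq 0$ on $\partial M$, and
$$R_{ij}=V^{-1}\nabla_i\nabla_jV+\nabla_i\phi\nabla_j\phi+\frac{2}{n-1}W(\phi)g_{ij}, \eqno(1.1)$$
$$\Delta V=-\frac{2}{n-1}W(\phi)V, \eqno(1.2)$$
$$\Delta\phi+V^{-1}\nabla V\cdot\nabla\phi=W'(\phi). \eqno(1.3)$$
Here $g_{ij}$, $V$ and $\phi$ are smooth up to the boundary. These are the Einstein equations for the space-time metric $-V^2(dx^0)^2+g$, minimally coupled to the scalar field $\phi$. The boundary is the (nondegenerate) {\it horizon}. We allow it to be disconnected, or empty. The black hole is {\it asymptotically flat} if $W(0)=W'(0)=0$, the scalar curvature $R$ is integrable, and the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^n$, on which
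$$g_{ij}-\delta_{ij}=O_2(r^{-\sigma}),\qquad V-1=O_2(r^{-\sigma}),\qquad \phi=O_1(r^{-\sigma}) \eqno(1.4)$$
for some $\sigma>(n-2)/2$. As usual, $r=|x|$ and the subscript is the number of derivatives that decay at the corresponding rates. One says that the black hole has {\it scalar hair} if $\phi\not\equiv 0$.

A black hole without hair solves the static vacuum equations. If $n=3$ and $\partial M\ne\emptyset$, it is then a Schwarzschild exterior by the theorems of Israel \cite{Is}, Robinson \cite{Ro} and Bunting--Masood-ul-Alam \cite{BM}; see \cite{GIS} for higher dimensions. So the classification problem comes down to deciding which potentials allow hair. Bekenstein's integral identity \cite{Be72} shows that {\sl there is no hair if $tW'(t)\ge 0$ for all $t$}, for instance if $W$ is convex. This leaves out even the double well potential. Heusler \cite{Heu92}, Sudarsky \cite{Su} and Bekenstein \cite{Be95} later proved that {\sl there is no spherically symmetric hair if $W\ge 0$}. Heusler (\cite{Heu95}, Section 6) singled out the case of an arbitrary nonnegative potential without spherical symmetry as an open problem. On the other hand, hairy black holes do exist for some potentials that take negative values \cite{BL, NS, AO}. We refer to Herdeiro--Radu \cite{HR} for a survey.

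In 2006, on the basis of numerical evidence, Hertog \cite{He} conjectured that what forbids hair is positivity of the total energy, rather than positivity of $W$: {\sl a scalar field theory that satisfies the positive energy theorem when coupled to gravity has no static black hole with spherically symmetric hair}. We are not aware of an earlier proof of this. To make the hypothesis precise, call $(\mathbb R^n,\hat g,\psi)$ an {\it initial data set} if $\hat g$ and $\psi$ are smooth and rotationally symmetric, the constraint equation
$$\hat R=|\nabla\psi|_{\hat g}^2+2W(\psi) \eqno(1.5)$$
holds, and outside a compact set $\psi=0$ and $\hat g$ is the asymptotically flat end of a Schwarzschild metric of mass $m\in\mathbb R$. We say that $W$ has the {\it positive energy property} if $m\ge0$ for every initial data set. Since only very special data are tested, this is a weak form of the positive energy theorem.

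We prove the conjecture for asymptotically flat black holes, in every dimension and with no symmetry assumption. The solution of Heusler's problem is a special case.

\begin{theorem}
Let $(M^n,g_{ij},V,\phi)$, $n\ge 3$, be an asymptotically flat static black hole whose scalar potential has the positive energy property. Then $\phi\equiv 0$. In particular, if $n=3$ and $\partial M\neq\emptyset$, it is a Schwarzschild exterior.
\end{theorem}

\begin{theorem}
Let $(M^n,g_{ij},V,\phi)$, $n\ge 3$, be an asymptotically flat static black hole. Suppose that $W\ge 0$ or, more generally, that
$$W\ge\frac{(n-1)^2}{2}(P')^2-\frac{n(n-1)}{2}P^2 \eqno(1.6)$$
for some $P\in C^1(\mathbb R)$ with $P(0)=0$. Then $\phi\equiv 0$.
\end{theorem}

Section 4 contains two complements. For $n=3$ and $W\ge0$ we allow any number of scalar fields. We also prove Hertog's conjecture for asymptotically anti-de Sitter black holes under two standard boundary conditions. There, as in his formulation, we do assume spherical symmetry.

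One step of our approach resembles the work of Cao and Chen \cite{CC} on steady Ricci solitons, which was inspired by \cite{Is, Ro}. They study the level surfaces of a potential function and reduce the problem to two squares: the trace-free second fundamental form, and the tangential derivative of the length of the gradient (\cite{CC}, Lemma 4.4). We work with the level surfaces of $\phi$, rather than those of $V$. The same two squares appear in the weighted Laplacian of the pressure $\frac12|\nabla\phi|^2-W(\phi)$. What is left over is governed by an ordinary differential equation, and positivity of energy guarantees that this equation has global solutions. The resulting bound on the pressure extends Modica's gradient estimate \cite{Mo85} (see \cite{FV} for manifolds with nonnegative Ricci curvature), and our last step is modeled on his monotonicity formula \cite{Mo89}. The idea of comparing a gradient with that of a one-dimensional model is also familiar from Kr\"oger \cite{Kr} and, for static vacuum metrics, from Chru\'sciel--Simon \cite{CS}.

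\section{Preliminaries}

We first record what the field equations say on the horizon, and then turn the positive energy property into a statement about an ordinary differential equation.

Let $(M^n,g_{ij},V,\phi)$ be a static black hole. We write
$$G=|\nabla\phi|^2,\qquad p=\frac12G-W(\phi),\qquad Lf=\Delta f+V^{-1}\nabla V\cdot\nabla f.$$
Thus $p$ is the pressure in the direction of $\nabla\phi$, and (1.3) reads $L\phi=W'(\phi)$. The trace of (1.1), together with (1.2), gives
$$R=G+2W(\phi). \eqno(2.1)$$
The following standard fact allows us to treat points of the horizon like interior points.

\begin{lemma}
The horizon is totally geodesic, and $\partial_\nu\phi=\partial_\nu p=0$ on it, where $\nu=\nabla V/|\nabla V|$. If $f$ is smooth and $\partial_\nu f=0$ on $\partial M$, then $Lf$ extends continuously to $\partial M$. Moreover, $\nabla f=0$ and $Lf\le 0$ at every maximum point of $f$ in $M$.
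\end{lemma}

\begin{proof}
Multiplying (1.1) and (1.3) by $V$, we see that $\nabla^2V=0$ and $\nabla V\cdot\nabla\phi=0$ on $\partial M$. So $\partial M$ is totally geodesic and $\nabla\phi$ is tangent to it. Differentiating $\nabla V\cdot\nabla\phi=0$ in the direction $\nabla\phi$ gives $\nabla^2\phi(\nabla V,\nabla\phi)=0$. Hence $\partial_\nu G=0$ and $\partial_\nu p=0$.

If $\partial_\nu f=0$, the smooth function $\nabla V\cdot\nabla f$ vanishes on $\partial M$. Its quotient by $V$ is therefore smooth, with boundary value $\nabla^2f(\nu,\nu)$. At a maximum point on $\partial M$ we have $\nabla f=0$, so the quadratic form $\nabla^2f$ is nonpositive on a half space, and hence on the whole tangent space. Thus $Lf=\Delta f+\nabla^2f(\nu,\nu)\le0$ there. The interior case is clear.
\end{proof}

Two examples illustrate the scope of our results.

\begin{example}{\bf (Superpotentials)}
When equality holds in (1.6), $P$ is called a {\it superpotential}. Such potentials occur in supergravity, and Boucher \cite{Bo} and Townsend \cite{To} showed that they obey the positive energy theorem. They need not be bounded below. For $n=3$, the choice $P=t^2$ gives $W=8t^2-3t^4$.
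\end{example}

\begin{example}{\bf (Hairy black holes)}
Exact asymptotically flat solutions with hair were found in \cite{BL, AO}, and numerical ones in \cite{NS}. So some hypothesis on $W$ is needed in Theorem 1.1.
\end{example}

We now construct initial data. By a {\it profile} we mean a Lipschitz function $\psi(\tau)$ on $\mathbb R$ which, for $\tau\ll 0$, equals a constant $t_-$ with $W(t_-)<0$. Put $q=(\psi')^2/(n-1)$, and define $Y_0(\tau)$ and $Y_1(\tau)$ by the linear equations
$$Y_0'+(n+q)Y_0=-\frac{2W(\psi)}{n-1},\qquad Y_0=-\frac{2W(t_-)}{n(n-1)}\ \ \mbox{for } \tau\ll0, \eqno(2.2)$$
$$Y_1'+(n+q)Y_1=(n-2)e^{-2\tau},\qquad Y_1=e^{-2\tau}\ \ \mbox{for } \tau\ll0. \eqno(2.3)$$
Note that $Y_1>0$. Let $\bar g$ be the round metric on $\mathbb S^{n-1}$. The next lemma is a well-known scaling argument.

\begin{lemma}{\bf (cf. Hertog--Horowitz--Maeda \cite{HHM})}
Let $\psi$ be a smooth profile with $Y_0>0$, and let $\lambda>0$. Set $r=\lambda e^\tau$ and $Y=Y_0+\lambda^{-2}Y_1$. Then
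$$\hat g=\frac{dr^2}{r^2Y}+r^2\bar g \eqno(2.4)$$
and $\psi$ are smooth on $\mathbb R^n$ and satisfy (1.5). If moreover $W(0)=0$ and $\psi=0$ for $\tau\gg0$, they form an initial data set whose mass tends to $-\infty$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Near $r=0$, the functions $\psi$ and $Y_0$ are constant and $r^2Y=1+Y_0r^2$, so $\hat g$ is hyperbolic there. For the metric (2.4) one has
$$\hat R=(n-1)\big((n-2)r^{-2}-nY-Y'\big),\qquad |\nabla\psi|^2_{\hat g}=Y(\psi')^2,$$
so (1.5) follows from (2.2) and (2.3). Under the additional assumptions, for $\tau\gg0$ we have $Y_0=A_0e^{-n\tau}$ and $Y_1=e^{-2\tau}-A_1e^{-n\tau}$, where the constants $A_0>0$ and $A_1$ do not depend on $\lambda$. Therefore $r^2Y=1-2mr^{2-n}$ with $2m=A_1\lambda^{n-2}-A_0\lambda^n$.
\end{proof}

From now until the end of Section 3 we assume $W(0)=W'(0)=0$. For $c>0$, let $P_c(t)$, $t\ge0$, be the solution of
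$$(n-1)P_c'=\sqrt{Q_c},\qquad Q_c=2W+n(n-1)P_c^2,\qquad P_c(0)=c, \eqno(2.5)$$
defined on the maximal interval on which $Q_c>0$. Since $0<P_c'\le\sqrt{|W|}+2P_c$, we have
$$c\le P_c(t)\le e^{2t}\Big(c+\int_0^t\sqrt{|W|}\Big). \eqno(2.6)$$
We call $W$ {\it admissible} if $P_c$ is defined on all of $[0,\infty)$ for every $c>0$, and if the same is true for the reflected potential $W(-t)$. The link between the breakdown of (2.5) and negative energy is known in the physics literature (see, e.g., \cite{AHHM}). We prove it in the form that we need.

\begin{proposition}
If $W$ has the positive energy property, then $W$ is admissible.
\end{proposition}

\begin{proof}
The positive energy property is invariant under reflection. So it suffices to rule out that some $P_c$ is defined only on a bounded interval $[0,t_1)$. In that case $P_c$ is increasing and bounded by (2.6), and hence $Q_c(t)\to0$ as $t\to t_1$. Choose $t_-\in(0,t_1)$ with
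$$\delta:=\frac{Q_c(t_-)}{n(n-1)}<\frac{c^2}{2}.$$
Then $-2W(t_-)/(n(n-1))=P_c(t_-)^2-\delta>0$. Define a profile as follows. Let $\psi=t_-$ for $\tau\le 0$. For $\tau>0$, let
$$\psi'=-\sqrt{Q_c(\psi)}\,/P_c(\psi)$$
until $\psi$ reaches $0$, which happens at a finite $\tau=T$. Let $\psi=0$ for $\tau\ge T$. On $[0,T]$, by (2.5),
$$\frac{d}{d\tau}P_c(\psi)^2+(n+q)P_c(\psi)^2=-\frac{2Q_c}{n-1}+nP_c^2+\frac{Q_c}{n-1}=-\frac{2W(\psi)}{n-1}.$$
So $P_c(\psi)^2-Y_0$ solves the homogeneous version of (2.2) with initial value $\delta$, and it stays in $(0,\delta]$. Hence $Y_0>c^2/2$ for $\tau\le T$, and $Y_0=Y_0(T)e^{-n(\tau-T)}>0$ for $\tau\ge T$.

Mollifications of $\psi$ converge uniformly, and their derivatives converge in $L^2$. The corresponding solutions of (2.2) therefore converge uniformly on $(-\infty,T+1]$, and beyond $T+1$ they are multiples of $e^{-n\tau}$. Thus there is a smooth profile with $Y_0>0$ which vanishes for $\tau\gg0$. Lemma 2.2 now yields initial data sets of negative mass, a contradiction.
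\end{proof}

\section{The proofs of Theorem 1.1 and Theorem 1.2}

In this section $(M^n,g_{ij},V,\phi)$, $n\ge3$, is an asymptotically flat static black hole. In view of Proposition 2.1, Theorem 1.1 is a consequence of the following result, from which we shall also deduce Theorem 1.2.

\begin{proposition}
If $W$ is admissible, then $\phi\equiv0$.
\end{proposition}

\begin{proof}
The main step is to bound the pressure $p$ by a function of $\phi$ that vanishes to fourth order at $\phi=0$. We then show that no nonzero decaying solution can satisfy such a bound.

Near an interior point with $G\ne0$, consider the level surfaces $\Sigma=\{\phi=\mbox{const}\}$. Choose an orthonormal frame with $e_1=\nabla\phi/\sqrt G$ and $e_2,\dots,e_n$ tangent to $\Sigma$. Let $h_{ab}=G^{-1/2}\nabla_a\nabla_b\phi$, $2\le a,b\le n$, be the second fundamental form of $\Sigma$, let $H$ be its trace, and put
$$\eta=V^{-1}\nabla_1V,\qquad \Theta=H+\eta.$$
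Then $\Theta$ is the mean curvature of the corresponding level set of $\phi$ in space-time. Our first lemma is the counterpart of Lemma 4.4 in \cite{CC}.

\begin{lemma}
At interior points with $G\neq0$ we have
$$\nabla_1p=-G\Theta \eqno(3.1)$$
and
$$Lp=\mathcal D+\frac{n+1}{n}G\Theta^2-2W'\sqrt G\,\Theta+G\Big(G+\frac{2W}{n-1}\Big), \eqno(3.2)$$
where
$$\mathcal D=G\Big|h_{ab}-\frac{H}{n-1}g_{ab}\Big|^2+\frac{|\nabla^\Sigma G|^2}{2G}+\frac{n-1}{n}G\Big(\eta-\frac{H}{n-1}\Big)^2\ge0.$$
\end{lemma}

\begin{proof}
Write $\phi_{11}=\nabla^2\phi(e_1,e_1)$. In our frame, (1.3) becomes
$$\phi_{11}=W'-\sqrt G\,\Theta. \eqno(3.3)$$
Since $\nabla_1p=\sqrt G(\phi_{11}-W')$, this gives (3.1).

The Bochner formula for $L$ reads
$$\frac12LG=|\nabla^2\phi|^2+\nabla\phi\cdot\nabla L\phi+(Rc-\nabla^2\log V)(\nabla\phi,\nabla\phi).$$
By (1.3), the second term on the right is $W''G$. By (1.1), the third is $G\eta^2+G(G+\frac{2W}{n-1})$. Subtracting $L(W(\phi))=(W')^2+W''G$, we obtain
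$$Lp=|\nabla^2\phi|^2+G\eta^2-(W')^2+G\Big(G+\frac{2W}{n-1}\Big).$$
Splitting the Hessian into its normal, mixed and tangential parts gives
$$|\nabla^2\phi|^2=\phi_{11}^2+\frac{|\nabla^\Sigma G|^2}{2G}+G|h_{ab}|^2.$$
Also, $\phi_{11}^2-(W')^2=G\Theta^2-2W'\sqrt G\,\Theta$ by (3.3), while
$$|h_{ab}|^2+\eta^2=\Big|h_{ab}-\frac{H}{n-1}g_{ab}\Big|^2+\frac{n-1}{n}\Big(\eta-\frac{H}{n-1}\Big)^2+\frac{\Theta^2}{n}. \eqno(3.4)$$
Combining these identities yields (3.2).
\end{proof}

Next we construct barriers for $p$. For $a>0$, consider the system
$$(n-1)Z'=y-\frac{\ve}{y},\qquad \ve'=\frac{nZ\ve}{y},\qquad Z(0)=0,\quad \ve(0)=a \eqno(3.5)$$
for functions $Z(t)$ and $\ve(t)$, where
$$y=\sqrt{2W+2\Pi_a},\qquad \Pi_a=\frac{n(n-1)}{2}Z^2+\ve. \eqno(3.6)$$
The system is smooth on the open set of $(t,Z,\ve)$ where $W+\Pi_a>0$, and its solutions satisfy
$$\Pi_a'=nZy,\qquad yy'=W'+nZy. \eqno(3.7)$$
The next lemma is the only place where admissibility is used.

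\begin{lemma}
For every $a>0$, the solution of (3.5) exists for all $t\in\mathbb R$, with $y>0$ and $\ve>0$. Moreover,
$$\sqrt a\le\sqrt{\Pi_a(t)}\le e^{2|t|}\Big(\sqrt a+2\Big|\int_0^t\sqrt{|W|}\,\Big|\Big). \eqno(3.8)$$
\end{lemma}

\begin{proof}
The functions $-Z(-t)$ and $\ve(-t)$ solve the same system for the potential $W(-t)$, so it is enough to consider $t\ge0$. Let $[0,b)$ be the maximal interval of existence. The second equation in (3.5) shows that $\ve>0$ on it.

We have $Z'(0)=\sqrt{a/2}/(n-1)>0$. On the other hand $W(t)=O(t^2)$, so (2.6) gives $P_c(t)\le C(c+t^2)$ on $[0,1]$, with $C$ independent of $c$. Hence we can choose first a small $t_*\in(0,b)$, and then a small $c>0$, so that
$$Z>0\ \mbox{ on } (0,t_*]\qquad\mbox{and}\qquad Z(t_*)>P_c(t_*).$$
We claim that $Z>P_c$ on $[t_*,b)$. Otherwise, at the first point where $Z=P_c$ we would have $y^2=Q_c+2\ve$, and so
$$(n-1)Z'=\frac{Q_c+\ve}{\sqrt{Q_c+2\ve}}>\sqrt{Q_c}=(n-1)P_c',$$
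which is impossible. It follows that $y^2\ge Q_c$ on $[t_*,b)$. By admissibility, $Q_c$ is continuous and positive on $[0,\infty)$, so $y$ is bounded away from zero on bounded subsets of $[0,b)$.

Since $Z\ge0$, we get from (3.6) and (3.7) that
$$0\le\big(\sqrt{\Pi_a}\big)'=\frac{nZy}{2\sqrt{\Pi_a}}\le2\big(\sqrt{|W|}+\sqrt{\Pi_a}\big).$$
This proves (3.8) on $[0,b)$. In particular, $Z$ and $\ve$ are bounded on bounded subsets of $[0,b)$. Therefore $b=\infty$.
\end{proof}

We can now bound the pressure. Define a $C^1$ function on $M$ by
$$F=\int_0^{\phi}\sqrt{|W(t)|}\,dt.$$

\begin{lemma}
For every $a>0$ we have $p<\Pi_a(\phi)$ on $M$. Consequently, there is a constant $K>0$ such that
$$p\le KF^2\quad\mbox{on } M. \eqno(3.9)$$
\end{lemma}

\begin{proof}
Let $I$ be the set of $a>0$ for which $f_a:=p-\Pi_a(\phi)$ is negative everywhere. By (1.4), $\phi$ and $p$ are bounded and tend to zero at infinity. So $I$ contains all large $a$, by (3.8). Furthermore, $f_a$ tends to $-a$ at infinity, and it depends continuously on $a$ in the supremum norm. Hence $I$ is open.

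To see that $I$ is closed in $(0,\infty)$, suppose that $f_a\le0$ on $M$ and $f_a(x_0)=0$ for some $x_0\in M$. By Lemma 2.1, whether or not $x_0$ lies on the horizon,
$$\nabla f_a(x_0)=0,\qquad Lf_a(x_0)\le0. \eqno(3.10)$$
Evaluate $Z$, $\ve$, $y$ and $\Pi_a$ at $t=\phi(x_0)$. The equality $f_a(x_0)=0$ means that $G(x_0)=y^2>0$. Thus Lemma 3.1 applies at all interior points near $x_0$. The functions $\Theta=-\nabla_1p/G$ and $Lp$ are continuous up to the horizon near $x_0$. So the inequality obtained by dropping $\mathcal D$ from (3.2) holds at $x_0$ itself.

By (3.10) and (3.7), $\nabla_1p=\Pi_a'y=nZy^2$ at $x_0$. Hence $\Theta=-nZ$ there, and
$$Lp\ge n(n+1)Z^2y^2+2nZyW'+y^2\Big(y^2+\frac{2W}{n-1}\Big).$$
On the other hand, using (3.7) again,
$$L(\Pi_a(\phi))=\Pi_a'W'+\Pi_a''y^2=2nZyW'+n^2Z^2y^2+nZ'y^3.$$
By (3.5) and (3.6) we have $(n-1)Z'y=y^2-\ve$ and $2W=y^2-n(n-1)Z^2-2\ve$. Therefore
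$$Lf_a(x_0)\ge y^2\Big(nZ^2+y^2+\frac{2W}{n-1}-nZ'y\Big)=\frac{n-2}{n-1}\,\ve y^2>0,$$
contradicting (3.10). Thus $I=(0,\infty)$. Letting $a\to0$ in (3.8) and recalling that $\phi$ is bounded, we obtain (3.9).
\end{proof}

We return to the proof of Proposition 3.1 and work in the asymptotically flat end. By (1.4), $G=O(r^{-2\sigma-2})$ is integrable. By (2.1), $W(\phi)$ is integrable too, and
$$W(\phi)=O(r^{-\sigma-2})=o(r^{-2}). \eqno(3.11)$$
Integrating $|\nabla F|=\sqrt{|W|G}$ along rays from infinity gives $F=O(r^{-\sigma-1})$, so $F^2$ is also integrable.

Let $X=\frac12\nabla r^2$, the gradient being taken with respect to $g$. This vector field is normal to the coordinate spheres $S_r$, and (1.4) gives
$$\nabla_iX_j=g_{ij}+o(1),\qquad \Div(VX)=n+o(1).$$
Consider the $C^1$ vector field
$$J=V\big[(X\cdot\nabla\phi)\nabla\phi-(G-p+2KF^2)X\big].$$
Using (1.3) and $G-p=\frac12G+W$, we compute
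$$\Div J=V\nabla_iX_j\nabla_i\phi\nabla_j\phi-(G-p+2KF^2)\Div(VX)-4KVF\,X\cdot\nabla F.$$
Now $G-p+2KF^2\ge G+KF^2$ by (3.9), and $|X\cdot\nabla F|=o(1)\sqrt G$ by (3.11). Since $n\ge3$, there is $r_0$ such that
$$\Div J\le G-n(G+KF^2)+o(1)(G+F^2)\le-G\qquad\mbox{for } r\ge r_0. \eqno(3.12)$$
So the flux
$$\Phi(r)=\int_{S_r}J\cdot\nu=\int_{S_r}V|X|\big((\partial_\nu\phi)^2-G+p-2KF^2\big),\qquad \nu=X/|X|,$$
is nonincreasing for $r\ge r_0$. It is also nonpositive, by (3.9). On the other hand,
$$\int_{r_0}^\infty|\Phi(r)|\,\frac{dr}{r}\le C\int_{\{r\ge r_0\}}\big(G+|W(\phi)|+F^2\big)<\infty.$$
These three properties force $\Phi\equiv0$ on $[r_0,\infty)$. Then (3.12) shows that $G=0$, and hence $\phi=0$, on $\{r\ge r_0\}$.

Finally, $\phi$ is bounded and $W(t)=O(t^2)$, so (3.9) gives
$$|\nabla\phi|^2=2p+2W(\phi)\le C\phi^2\quad\mbox{on } M.$$
By Gronwall's inequality, $\phi$ vanishes along every path that starts in $\{r\ge r_0\}$. As $M$ is connected, $\phi\equiv0$. This finishes the proof of Proposition 3.1, and with it that of Theorem 1.1.
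\end{proof}

\medskip
\noindent{\bf Proof of Theorem 1.2}

\begin{proof}
The case $W\ge0$ is (1.6) with $P=0$. By Proposition 3.1 we only have to check that (1.6) implies admissibility. From (1.6) and (2.5),
$$Q_c\ge(n-1)^2(P')^2+n(n-1)(P_c^2-P^2).$$
Thus $P_c'\ge|P'|$ as long as $P_c>|P|$. Since $P_c(0)-|P(0)|=c$, it follows that $P_c-|P|\ge c$, and so $Q_c\ge n(n-1)c^2$, on the whole interval of existence. Together with (2.6), this shows that $P_c$ is defined on $[0,\infty)$. The same argument applies to $W(-t)$, with $P(-t)$ in place of $P(t)$.
\end{proof}

\begin{remark}
The obvious barrier for $p$ is $\frac{n(n-1)}{2}P_c^2$, continued to $t<0$ by means of the reflected potential. It corresponds to $\ve=0$ in (3.5), that is, to plane symmetric domain walls. However, it has a convex corner at $t=0$, which the maximum principle cannot handle if $\phi$ changes sign. The term $\ve$ removes this corner and also makes the differential inequality strict.
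\end{remark}

\section{Further Remarks}

We conclude with two situations not covered by Section 3: several scalar fields, and a negative cosmological constant.

\begin{remark}
Heusler's question also makes sense for a map $\phi$ from $M$ into a Riemannian manifold $(N,\gamma)$, with a potential $W:N\to[0,\infty)$. One replaces $\nabla_i\phi\nabla_j\phi$ in (1.1) by $(\phi^*\gamma)_{ij}$. There are then no level surfaces of $\phi$ to work with. But the sign of $W$ permits a short independent argument, based on the following theorem of Bray (\cite{Br}, Theorem 9); compare Miao \cite{Mi} for the vacuum case.

{\sl Let $(M^3,g)$ be complete and asymptotically flat, with $R\ge0$, nonempty compact minimal boundary and ADM mass $m$. Let $u$ be the harmonic function with $u=0$ on $\partial M$ and $u\to1$ at infinity. Then $4\pi m\ge\int_M|\nabla u|^2$, and equality holds only for a Schwarzschild exterior.}
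\end{remark}

\begin{proposition}
Let $(M^3,g_{ij},V,\phi)$ be a static black hole with $\partial M\ne\emptyset$, where $\phi$ takes values in an arbitrary Riemannian manifold and $W\ge0$. Assume that $g_{ij}$ and $V$ satisfy (1.4) and that $R$ is integrable. Then $\phi$ is constant and $(M^3,g_{ij})$ is a Schwarzschild exterior.
\end{proposition}

\begin{proof}
As before, $\partial M$ is totally geodesic and $R=|d\phi|^2+2W\ge0$. By (1.1) and (1.2), both $|Rc-V^{-1}\nabla^2V|$ and $|\Delta V|$ are bounded by a multiple of $R$. The ADM mass is given by (see \cite{MT})
$$m=-\frac{1}{8\pi}\lim_{r\to\infty}\int_{S_r}\Big(Rc-\frac R2g\Big)(r\partial_r,\nu).$$
Since $R$ is integrable, there are radii $r_j\to\infty$ with $r_j\int_{S_{r_j}}R\to0$. Let $\Delta_0$ be the Euclidean Laplacian. As $\sigma>1/2$, along these radii we have
$$8\pi m+o(1)=-\int_{S_r}r\,\partial_r^2V=\int_{S_r}(2\partial_rV-r\Delta_0V)=2\int_{S_r}\partial_rV+o(1),$$
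where the integrals are Euclidean. So the flux of $\nabla V$ at infinity is $4\pi m$. The flux of $\nabla u$ is $\int_M|\nabla u|^2$, and $u-1=O_1(r^{-1})$. Both $u$ and $V$ vanish on $\partial M$, so Green's formula and (1.2) give
$$4\pi m-\int_M|\nabla u|^2=\int_Mu\,\Delta V=-\int_MuVW(\phi)\le0.$$
Hence equality holds in Bray's theorem. In particular $R=0$, and therefore $d\phi=0$.
\end{proof}

\begin{remark}
Hertog's conjecture also concerns asymptotically anti-de Sitter black holes, with boundary conditions that preserve the full anti-de Sitter group. Let $\phi$ be real valued again, and let $W(0)=-n(n-1)/2$ and $W'(0)=0$. We consider spherically symmetric static black holes
$$g=ds^2+r(s)^2\bar g,\qquad V=V(s),\qquad\phi=\phi(s),\qquad s\ge0,$$
with horizon $\{s=0\}$, such that $r\to\infty$ and $\dot r/r=1+O(r^{-2})$ as $s\to\infty$. We impose one of two boundary conditions, each of which comes with a function $B$:

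\smallskip
(a) $\phi=o_1(r^{-n/2})$. Here $B(t)=1$.

\smallskip
(b) $n=3$, $W(t)=-3-t^2+O(t^4)$, and $\phi=\alpha r^{-1}+k\alpha^2r^{-2}+o_1(r^{-2})$, where $k$ is fixed and $\alpha$ is arbitrary. Here $B(t)=1+\frac12t^2+\frac k3t^3$.

\smallskip
\noindent The mass of a solution of (1.5) of the form (2.4), satisfying the same boundary condition, is
$$m=\frac12\lim_{r\to\infty}r^n\big(B(\psi)+r^{-2}-Y\big). \eqno(4.1)$$
In case (a) this is the usual mass. In case (b) it is a positive multiple of the conserved mass of Hertog--Maeda \cite{HM}.
\end{remark}

\begin{proposition}
Suppose there is a black hole as in Remark 4.2 with $\phi\not\equiv0$. Then (1.5) has smooth complete rotationally symmetric solutions on $\mathbb R^n$ which satisfy the same boundary condition and have arbitrarily negative mass.
\end{proposition}

\begin{proof}
Define $h_{ab}$, $H$, $\eta$ and $\Theta$ for the spheres of symmetry, using $e_1=\partial_s$. Then $\dot p=-G\Theta$ as in (3.1). By (1.1) and (1.2), $R_{11}=G-H\eta$. So the Gauss equation and (2.1) give
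$$2p+\frac{(n-1)(n-2)}{r^2}=2H\eta+\frac{n-2}{n-1}H^2=\Theta^2-|h_{ab}|^2-\eta^2\le\frac{n-1}{n}\Theta^2, \eqno(4.2)$$
where the last step is (3.4). Under either boundary condition, $2p=n(n-1)+O(r^{-2})$. Since $H=n-1+O(r^{-2})$, the first equality in (4.2) yields $\Theta=n+O(r^{-2})$.

Let $(s_0,\infty)$ be the maximal interval on which $\Theta>0$. On it $p$ is nonincreasing, so $2p\ge n(n-1)$, and then $\Theta>n$ by (4.2). Hence $s_0=0$. Thus we may write $2p=n(n-1)\zeta^2$ with $\zeta\ge1$, and (4.2) gives
$$\Theta>n\zeta\quad\mbox{for all } s>0. \eqno(4.3)$$
We also have
$$\zeta^2=B(\phi)+o(r^{-n}). \eqno(4.4)$$
This is clear in case (a). In case (b) it follows from $\dot\phi=-\phi-k\phi^2+o(r^{-2})$.

Now put $\tau=\int_0^s\zeta$. Define a profile by $\psi(\tau)=\phi(s)$ for $\tau\ge0$ and $\psi=\phi(0)$ for $\tau\le0$. By Lemma 2.1, $\dot\phi(0)=0$. So $W(\phi(0))=-p(0)<0$, and $Y_0=\zeta^2$ at $\tau=0$. Since $d\tau/d\log r=1+O(r^{-2})$, we have $e^\tau=Cr(1+O(r^{-2}))$. Thus, for every $\lambda>0$, $\psi$ satisfies the given boundary condition as a function of the radius $\lambda e^\tau$.

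Using $q\zeta^2=G/(n-1)$, $\dot p=-G\Theta$ and (2.2), we find that $w=Y_0-\zeta^2$ satisfies
$$w'+(n+q)w=\frac{2G}{n-1}\Big(\frac{\Theta}{n\zeta}-1\Big),\qquad w(0)=0.$$
By (4.3), the right side is nonnegative and not identically zero. Under either boundary condition it is $O(e^{-(n+1)\tau})$, and $q=O(e^{-(n-1)\tau})$. Therefore $Y_0\ge1$, and by (4.4) the limit
$$A_0=\lim_{\tau\to\infty}e^{n\tau}\big(Y_0-B(\psi)\big)$$
is finite and positive. Smoothing $\psi$ near $\tau=0$ changes $Y_0$ and $A_0$ by arbitrarily small amounts. So we may assume that $\psi$ is smooth, $Y_0>0$ and $A_0>0$.

By (2.3), $v=e^{-2\tau}-Y_1$ solves $v'+(n+q)v=qe^{-2\tau}$, so $A_1=\lim_{\tau\to\infty}e^{n\tau}v$ is finite. The solutions of (1.5) provided by Lemma 2.2 are complete, because $Y\to1$. Their mass (4.1) equals $\frac12(A_1\lambda^{n-2}-A_0\lambda^n)$, which tends to $-\infty$ as $\lambda\to\infty$.
\end{proof}

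\begin{remark}
We do not know whether Proposition 4.2 holds without spherical symmetry. The barriers of Lemma 3.2 rely on $W(0)=0$. Nor do we know whether, for several scalar fields, the condition $W\ge0$ in Proposition 4.1 can be weakened to positivity of the total energy.
\end{remark}

\end{document}
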